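\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-resolution analyses from direct sums]{Projective multi-resolution analyses from\\ direct sums of Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Raeburn proved that an adjointable isometry of a Hilbert module $Y$ into $Y\otimes_A M$ generates a projective multi-resolution analysis of a direct limit, and that this analysis embeds in every module carrying a compatible dilation. We give a short proof of their theorem. The module is written down as an orthogonal direct sum, the dilation regroups the summands, and the analysis consists of the partial sums.
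\end{abstract}

\maketitle

\section*{Introduction}

A multi-resolution analysis splits a Hilbert space into a core space $V_0$ and a sequence of detail spaces $W_k$, each of which is the dilate of the one before. Packer and Rieffel \cite{PR} introduced projective multi-resolution analyses, in which these spaces are Hilbert modules. Larsen and Raeburn \cite{LR} then found a general source of such analyses. Their data are a Hilbert module $Y$ over a $C^*$-algebra $A$, a correspondence $M$ over $A$, and an adjointable isometry $T:Y\to Y\otimes_A M$. Their main result \cite[Theorem~2.3]{LR} equips the direct limit $Y_\infty$ of the modules $Y\otimes_A M^{\otimes k}$ with a dilation $R:Y_\infty\to Y_\infty\otimes_A M$ and a multi-resolution analysis, and tells us how to recognise $Y_\infty$ inside other modules.

The proof in \cite{LR}, which is the only one we know of, builds $Y_\infty$ abstractly and extracts its structure by repeated use of a universal property. The detail modules appear afterwards, as a consequence of the theorem \cite[Proposition~2.4]{LR}. Here we begin with the detail modules. With $W=\ker T^*$, we put
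\begin{gather*}
Y_\infty=Y\oplus W\oplus(W\otimes_A M)\oplus(W\otimes_A M^{\otimes 2})\oplus\cdots,\\
R(y,w_0,w_1,w_2,\dots)=(Ty+w_0,w_1,w_2,\dots).
\end{gather*}
One can see from these formulas that $R$ is unitary, and that the partial sums are nested, are complemented, and have dense union. One short lemma then does the two remaining jobs: it identifies $Y_\infty$ as the direct limit, and it provides the embeddings in other modules.

The ingredients have a long history. Adjoining copies of a defect space is the classical way to dilate an operator to a unitary \cite{Sch}, and Muhly and Solel used it to dilate representations of correspondences \cite{MS}. The regrouping is a form of the Eilenberg swindle. The closest precedent is the canonical generalised multi-resolution analysis of Baggett, Furst, Merrill and Packer \cite[\S3]{BFMP}. Using a complementary filter and a Borel cross-section, they realise certain direct limits of Hilbert spaces as direct sums of $L^2$-spaces, and their unitary has the same shape as our $R$. The role of unitary extensions in wavelet theory is stressed in \cite[\S6]{IM}, and the induction in our lemma is the usual one for chains obtained by iterating a functor (see \cite{Ad,SMK}). Our contribution is to observe that the direct-sum model works for arbitrary Hilbert modules, with no choices, and that it yields the whole of the theorem in \cite{LR}.

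Section~\ref{secext} sets up notation and contains the lemma. In Section~\ref{secmra} we prove the theorem, compare the argument with the original one, and work out an example. No result from the papers cited above is used.

\subsection*{Conventions}
We fix a $C^*$-algebra $A$, which need not be unital, and a correspondence $M$ over $A$, whose left action need not be essential or injective. Modules are right Hilbert $A$-modules; direct sums and internal tensor products are as defined in \cite{Lance}. An \emph{isometry} is a map which preserves inner products. Such a map is automatically linear and $A$-linear and has closed range, but we do not assume that it is adjointable. A \emph{unitary} is a surjective isometry. A closed submodule $G$ of $E$ is \emph{complemented} if $E=G\oplus G^\perp$. References to \cite{LR} follow the numbering of the arXiv version.

\section{Isometries and their unitary extensions}\label{secext}

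We use a prime to denote tensoring with $M$. Thus $E':=E\otimes_A M$ is densely spanned by the elementary tensors, and
\begin{equation}\label{ip}
\langle x\otimes m,y\otimes n\rangle=\langle m,\langle x,y\rangle\cdot n\rangle.
\end{equation}
By \eqref{ip}, each isometry $S:E\to F$ induces an isometry $S':=S\otimes\id$ of $E'$ into $F'$. This operation respects compositions and identity maps, and hence also inverses. Applying it to the inclusion of a closed submodule $G$ of $E$, we regard $G'$ as the closed span in $E'$ of the tensors $x\otimes m$ with $x\in G$; then $S'(G')=(SG)'$. We also have
\begin{equation}\label{distrib}
\big(\textstyle{\bigoplus_j E_j}\big)'=\textstyle{\bigoplus_j E_j'},
\end{equation}
because the submodules $E_j'$ of the left-hand side have dense span and, by \eqref{ip}, are mutually orthogonal.

We write $E^{(k)}=E\otimes_A M^{\otimes k}$ and $S^{(k)}$ for the results of priming $k$ times, with $E^{(0)}=E$ and $S^{(0)}=S$. The powers of a unitary $D:X\to X'$ are the unitaries
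\[
D^0:=\id_X,\qquad D^k:=D^{(k-1)}\cdots D'D:X\to X^{(k)},
\]
and $D^{-k}$ is the inverse of $D^k$. Thus $D^{k+1}=(D^k)'D$.

Now let $T:Y\to Y'$ be an isometry, and consider the direct system
\begin{equation}\label{system}
Y\overset{T}{\longrightarrow}Y'\overset{T'}{\longrightarrow}Y''\overset{T''}{\longrightarrow}\cdots.
\end{equation}
Module maps $B_k:Y^{(k)}\to X$ are \emph{compatible} if $B_{k+1}T^{(k)}=B_k$ for all $k\geq 0$. A \emph{direct limit} of \eqref{system}, in the sense of \cite{LR}, is a module $Y_\infty$ with compatible isometries $\iota^k:Y^{(k)}\to Y_\infty$ which are universal: for any compatible $B_k$ with $\|B_k\|\leq K$ there is a unique bounded module map $B$ such that $B\iota^k=B_k$ for all $k$, and $\|B\|\leq K$.

Any compatible isometries $\iota^k$ whose ranges have dense union are universal. Indeed, $B(\iota^ky):=B_ky$ is well defined and bounded by $K$ on this increasing union, and so extends uniquely by continuity. If the $B_k$ are isometries, then so is $B$. When the $B_k$ are the canonical maps into a second direct limit, the universal property of that limit supplies an inverse for $B$, and $B$ is unitary. So in proving statements about the direct limit we may use whichever such model we like.

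A \emph{unitary extension} of $T$ is a triple $(X,D,Q_0)$ consisting of a module $X$, a unitary $D:X\to X'$ and an isometry $Q_0:Y\to X$ such that
\begin{equation}\label{ext}
DQ_0=Q_0'T.
\end{equation}
When $Q_0$ is an inclusion, this says that $D$ agrees with $T$ on $Y$.

\begin{lemma}\label{key}
Let $(X,D,Q_0)$ be a unitary extension of $T$. Then the isometries $Q_k:=D^{-k}Q_0^{(k)}:Y^{(k)}\to X$ satisfy
\[
DQ_{k+1}=Q_k'\quad\text{and}\quad Q_{k+1}T^{(k)}=Q_k\quad\text{for all $k\geq 0$.}
\]
\end{lemma}

\begin{proof}
The first equation holds because $D^{-(k+1)}=D^{-1}(D^{-k})'$. Given the first, the second is \eqref{ext} when $k=0$, and applying $S\mapsto D^{-1}S'$ to both of its sides replaces $k$ by $k+1$.
\end{proof}

\section{Multi-resolution analyses from direct sums}\label{secmra}

The following is \cite[Theorem~2.3]{LR} in our notation. A sequence of submodules with properties (i)--(iv) is what Larsen and Raeburn call a projective multi-resolution analysis.

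\begin{thm}[Larsen and Raeburn]\label{main}
Let $Y$ be a Hilbert $A$-module and let $T:Y\to Y\otimes_A M$ be an adjointable isometry.
\smallskip

\textnormal{(a)} The system \eqref{system} has a direct limit $(Y_\infty,\iota^k)$, and there is a unitary $R:Y_\infty\to Y_\infty\otimes_A M$ with $R\iota^{k+1}=\iota^k\otimes\id$ for all $k\geq 0$. If $Y_k$ denotes the range of $\iota^k$, then
\begin{enumerate}
\item[\textnormal{(i)}] $Y_0$ is complemented in $Y_\infty$;
\item[\textnormal{(ii)}] $Y_k=R^{-k}(Y_0\otimes_A M^{\otimes k})$ for every $k\geq 0$;
\item[\textnormal{(iii)}] each $Y_k$ is contained in $Y_{k+1}$ and is complemented there;
\item[\textnormal{(iv)}] the union of the $Y_k$ is dense in $Y_\infty$.
\end{enumerate}
\smallskip

\textnormal{(b)} For every unitary extension $(X,D,Q_0)$ of $T$, there is an isometry $Q:Y_\infty\to X$ with $Q\iota^0=Q_0$ and $DQ=(Q\otimes\id)R$. The modules $V_k:=Q(Y_k)$ are given by
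\begin{equation}\label{Vk}
V_k=D^{-k}Q_0^{(k)}(Y\otimes_A M^{\otimes k}),
\end{equation}
and \textnormal{(i)--(iv)} hold with $Q(Y_\infty)$, $V_k$ and $D$ in place of $Y_\infty$, $Y_k$ and $R$.
\end{thm}

\begin{proof}
(a) Let $W:=\ker T^*=(TY)^\perp$. Since $T^*T=1$, each $z\in Y'$ is the sum of $TT^*z\in TY$ and $z-TT^*z\in W$. Hence $(y,w)\mapsto Ty+w$ is a unitary of $Y\oplus W$ onto $Y'$. We define $Y_\infty$ by the first line below, and \eqref{distrib} gives the second:
\begin{equation}\label{model}
\begin{array}{rcccl}
Y_\infty&:=&Y\oplus W&\oplus&W'\oplus W''\oplus\cdots,\\[3pt]
Y_\infty'&=&Y'&\oplus&W'\oplus W''\oplus\cdots.
\end{array}
\end{equation}
Comparing the two lines shows that
\[
R(y,w_0,w_1,w_2,\dots):=(Ty+w_0,w_1,w_2,\dots)
\]
is a unitary of $Y_\infty$ onto $Y_\infty'$, and that the partial sums $F_k:=Y\oplus\bigoplus_{0\leq j<k}W^{(j)}$ satisfy $RF_{k+1}=F_k'$.

Let $\iota^0$ be the inclusion of $Y$ as the first summand of $Y_\infty$. Then $R\iota^0y=(Ty,0,\dots)=(\iota^0)'Ty$, so $(Y_\infty,R,\iota^0)$ is a unitary extension of $T$. By Lemma~\ref{key}, the isometries $\iota^k:=R^{-k}(\iota^0)^{(k)}$ are compatible and satisfy $R\iota^{k+1}=(\iota^k)'$. Their ranges $Y_k$ therefore obey the same recursion $RY_{k+1}=Y_k'$ as the $F_k$, and since $Y_0=F_0$, we have $Y_k=F_k$ for all $k$. The partial sums of an orthogonal direct sum have properties (i), (iii) and (iv), and (ii) holds by the definition of $\iota^k$. By (iv), $(Y_\infty,\iota^k)$ is a direct limit of \eqref{system}.

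(b) The isometries $Q_k$ of Lemma~\ref{key} are compatible, so there is an isometry $Q:Y_\infty\to X$ with $Q\iota^k=Q_k$ for all $k$. We have
\[
DQ\iota^{k+1}=DQ_{k+1}=Q_k'=Q'(\iota^k)'=Q'R\iota^{k+1},
\]
and hence $DQ=Q'R$ by (iv). The module $V_k$ is the range of $Q_k$. This is \eqref{Vk}, and it gives the analogue of (ii) because $Q_0^{(k)}$ has range $V_0^{(k)}$. Finally, $Q$ is a unitary of $Y_\infty$ onto $Q(Y_\infty)$, and so carries (i), (iii) and (iv) over to the $V_k$.
\end{proof}

The decomposition in \cite[Proposition~2.4]{LR} is built into our model.

\begin{cor}\label{decomp}
Let $Z_k$ be the orthogonal complement of $Y_k$ in $Y_{k+1}$. Then $Y_\infty=Y_0\oplus\bigoplus_{k\geq 0}Z_k$, and $R^kZ_k=Z_0\otimes_A M^{\otimes k}$ for all $k$.
\end{cor}

\begin{proof}
The module $Z_k$ is the summand $W^{(k)}$ in the first line of \eqref{model}. The formula for $R$ gives $RZ_{k+1}=Z_k'$, so $R^{k+1}Z_{k+1}=(R^kZ_k)'$, and we finish by induction.
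\end{proof}

\begin{remark}
Several steps of the original argument have disappeared. In \cite[Proposition~1.3]{LR}, the limit is constructed by completing a quotient of a disjoint union. To obtain (i), one applies the universal property to products of adjoints of the connecting maps, computes that the resulting map is an adjoint for $\iota^0$, and then invokes \cite[Lemma~1.1]{LR}. This is why the universal property is needed there for maps which are not isometries \cite[Remark~1.4]{LR}. A second application of the universal property produces $R$, a density argument shows that $R$ is onto, and (iii) uses the theorem that adjointable operators can be tensored with the identity. The comparison of the two lines of \eqref{model} replaces all of this. We take no adjoint other than $T^*$, and we tensor only isometries. In part (b) our maps $Q_k$ are those of \cite{LR}, but the identities they must satisfy are ones we already needed for (a).

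Unlike the construction of $R$ in \cite{LR}, ours uses the hypothesis that $T$ is adjointable. That hypothesis cannot be dropped from the theorem: property (iii) for $k=0$ says that there is an orthogonal projection $P$ of $Y'$ onto $TY$, and then $T^{-1}P$ is an adjoint for $T$.
\end{remark}

For the isometries which come from filter banks, the model reduces to expanding integers in base $N$.

\begin{example}
Suppose that $A$ is unital, that $1\cdot m=m$ for all $m\in M$, and that $M$ has an orthonormal basis $\{m_0,\dots,m_{N-1}\}$ with $N\geq 2$. Take $Y=A$, identify $Y'$ with $M$, and let $Ta=m_0\cdot a$. Then $T^*m=\langle m_0,m\rangle$, and $W$ has orthonormal basis $\{m_1,\dots,m_{N-1}\}$.

If $\{x_i\}$ is a finite orthonormal basis for $E$, then the vectors $x_i\otimes m_j$ are orthonormal by \eqref{ip}, and they generate $E'$ because $(x_i\cdot a)\otimes m=x_i\otimes(a\cdot m)$. So for $k\geq 1$, the tensors $m_{j_1}\otimes\cdots\otimes m_{j_k}$ with $j_1\neq 0$ form an orthonormal basis for $W^{(k-1)}$. Call such a tensor $e_n$, where $n$ has digits $j_1\cdots j_k$ in base $N$, and let $e_0=1\in Y$. Then $\{e_n:n\geq 0\}$ is an orthonormal basis for $Y_\infty$; it is the one found in \cite[Proposition~4.2]{LR}. The module $Y_k$ is generated by $\{e_n:n<N^k\}$, and the dilation splits off the last digit:
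\[
Re_{Nn+j}=e_n\otimes m_j\quad\text{for $n\geq 0$ and $0\leq j<N$.}
\]
\end{example}

\end{document}
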